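\documentclass[10pt]{amsart}

\usepackage{geometry, amssymb, esint}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the volume--inradius estimates]{A short proof of the volume--inradius estimates\\ for principal frequencies of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35P15, 49J40, 52A40}
\keywords{Convex sets, Poincar\'e-Sobolev constants, torsional rigidity, inradius.}

\begin{abstract}
We give a short proof of the sharp two-sided bound of Brasco and Mazzoleni for the Poincar\'e-Sobolev constants of a convex set, including the strictness of the lower bound and the equality cases in the upper one. The lower bound comes from cutting the set into finitely many cones and integrating a one-dimensional inequality.
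\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{8cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Generalized principal frequencies}
Let $\Omega\subset\mathbb{R}^N$ be a non-empty open bounded set, with $N\ge 2$. Its {\it generalized principal frequencies} are the numbers
\[
\lambda_{2,q}(\Omega)=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}} \frac{\displaystyle\int_\Omega |\nabla \varphi|^2\,dx}{\displaystyle \left(\int_\Omega |\varphi|^q\,dx\right)^\frac{2}{q}},\qquad 1\le q<2^*,
\]
where $2^*=2N/(N-2)$ if $N\ge 3$ and $2^*=+\infty$ if $N=2$. The choice $q=2$ gives the first Dirichlet eigenvalue of the Laplacian, and $q=1$ gives the reciprocal of the torsional rigidity. The one-dimensional counterpart of these numbers is the square of
\[
\pi_{2,q}=\inf_{g\in W^{1,2}_0((0,1))\setminus\{0\}}\frac{\|g'\|_{L^2((0,1))}}{\|g\|_{L^q((0,1))}}.
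\]

\subsection{Estimates by volume and inradius}
Exact values of $\lambda_{2,q}(\Omega)$ are rarely available, so one looks for geometric bounds. Brasco and Mazzoleni \cite[Theorems 1.1 and 1.2]{BM} found the optimal ones in terms of the volume $|\Omega|$ and the {\it inradius} $R_\Omega$, the largest radius of a ball contained in $\Omega$. The purpose of this note is to give a simpler proof of their two theorems, which we now state. We write $B_1$ for the open unit ball centered at the origin and $\omega_N$ for its volume.

\begin{teo}[Lower bound]
\label{teo:lower}
If $1\le q\le 2$, then every open bounded convex set $\Omega\subset\mathbb{R}^N$ satisfies
\begin{equation}
\label{lower}
\lambda_{2,q}(\Omega)\,|\Omega|^\frac{2-q}{q}> \left(\frac{\pi_{2,q}}{2\,R_\Omega}\right)^2,
\end{equation}
and $\pi_{2,q}$ cannot be replaced by a larger constant. If $2<q<2^*$, then the infimum of $R_\Omega^2\,\lambda_{2,q}(\Omega)\,|\Omega|^{(2-q)/q}$ over these sets is zero.
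\end{teo}

\begin{teo}[Upper bound]
\label{teo:upper}
If $1\le q<2^*$, then every open bounded convex set $\Omega\subset\mathbb{R}^N$ satisfies
\begin{equation}
\label{upper}
\lambda_{2,q}(\Omega)\,|\Omega|^\frac{2-q}{q}\le \frac{\omega_N^\frac{2-q}{q}\,\lambda_{2,q}(B_1)}{R_\Omega^2},
\end{equation}
with equality exactly when $\Omega$ is a ball. For $2\le q<2^*$, inequality \eqref{upper} is true for all open bounded sets.
\end{teo}

\begin{oss}[Previous results]
For $q=2$ the lower bound goes back to Hersch \cite{He} and Protter \cite{Pr}. For $q=1$ and $N=2$, the lower bound is due to Makai \cite{Ma} and the upper one to P\'olya and Szeg\H{o} \cite{PS}; see \cite{BGM} for higher dimensions.

We know of three proofs of the lower bound for intermediate $q$. The original one \cite{BM}, modeled on Kajikiya \cite{Ka}, builds a supersolution from the distance function and a one-dimensional extremal. It then uses Picone's inequality, the coarea formula and the monotonicity of the perimeter of convex sets. Brasco, Prinari and Zagati \cite[Theorem 5.7]{BPZ} rely on a comparison principle for the Lane-Emden equation. The most elementary proof is that of Prinari and Zagati \cite[Corollary 1.2]{PZ}, who follow Makai. They approximate $\Omega$ by polytopes, divide each polytope according to the nearest facet, and apply a one-dimensional inequality on the segments normal to the facets. This also gives a finer bound in terms of the distance function, which we do not recover. The papers \cite{BPZ, PZ} cover the $p-$Laplacian as well, and the corresponding upper bound is in \cite{PP}.

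The strict sign in \eqref{lower} needs an additional argument. It is part of the statement in \cite{BM}, but the proof in the arXiv version of that paper ends with the non-strict inequality, which is also the form stated in \cite{PP, PZ}.
\end{oss}

\begin{oss}[Method of proof]
For \eqref{lower} we start from an idea of Hersch and Protter for $q=2$: the set $\Omega$ lies in a polyhedron $T$ with the same inradius, whose faces touch a largest inscribed ball. Brasco \cite[Section 4]{Br} estimates the first eigenvalue of $T$ by cutting it into pyramids and slicing each of them. For $q<2$ one cannot replace $\Omega$ by $T$, whose volume may even be infinite. Our observation is that the cones over the faces of $T$ can be used to cut {\it $\Omega$ itself}. Each piece is a union of parallel segments of length at most $R_\Omega$ that end on $\partial\Omega$, so the slicing argument of \cite{Ma, PZ} applies directly to $\Omega$. No approximation, facial structure of polytopes, distance function or differential equation is involved. Since no limit is taken, strictness can be read from the same computation.

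For \eqref{upper} we keep the test function of \cite{PS} and \cite{BM}, built from the Minkowski functional. We evaluate it through two classical facts: this functional is Lipschitz, and its distribution does not depend on $\Omega$. This avoids boundary integrals. In the equality case, \cite{BM} first shows that $\partial\Omega$ is $C^1$ and then applies a geometric rigidity lemma. We replace both steps by one use of the minimum principle.
\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:prelim} lists the textbook facts that we use and proves three elementary lemmas. Theorem \ref{teo:lower} is proved in Section \ref{sec:lower} and Theorem \ref{teo:upper} in Section \ref{sec:upper}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
The symbol $\fint$ denotes an integral average. Functions in $W^{1,2}_0(\Omega)$ are extended by zero to $\mathbb{R}^N$, together with their gradients. The quantity to be estimated is a Rayleigh quotient of averages,
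\begin{equation}
\label{Lambda}
\Lambda_q(\Omega):=\lambda_{2,q}(\Omega)\,|\Omega|^\frac{2-q}{q}=\min_{u\in W^{1,2}_0(\Omega)\setminus\{0\}} \frac{\displaystyle\fint_\Omega |\nabla u|^2\,dx}{\displaystyle \left(\fint_\Omega |u|^q\,dx\right)^\frac{2}{q}},
\end{equation}
where the minimum exists by the Rellich-Kondrachov Theorem. The product $R_\Omega^2\,\Lambda_q(\Omega)$ is invariant under dilations and rigid motions. In proving \eqref{lower} and \eqref{upper} we may therefore assume that
\begin{equation}
\label{norm}
R_\Omega=1\qquad\mbox{ and }\qquad B_1\subset\Omega.
\end{equation}

\subsection{Inradius}
The center of a largest inscribed ball lies in the convex hull of the contact points. We include a proof of this classical fact (compare \cite[Lemmas 5.2 and 5.3]{BGM}) and deduce the decomposition that we need. All cones have their vertex at the origin, so a convex cone is closed under addition.

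\begin{lm}
\label{lm:cones}
Let $\Omega$ be an open bounded convex set satisfying \eqref{norm}. Then $\mathbb{R}^N$ is the union of closed convex cones $C_1,\dots,C_m$, overlapping in null sets, and there are unit vectors $\nu_i\in C_i$ such that
\begin{equation}
\label{height}
0\le\langle x,\nu_i\rangle<1,\qquad \mbox{ for every } x\in\Omega\cap C_i.
\end{equation}
\end{lm}

\begin{proof}
Let $K=\partial B_1\setminus\Omega$ be the compact set of contact points. If $0$ is not in the convex hull of $K$, there is a vector $e$ with $\langle e,\nu\rangle<0$ for all $\nu\in K$. Since $\Omega$ is open and $R_\Omega=1$, the closed unit ball centered at $e/n$ contains a point $x_n\notin\Omega$. Then $|x_n-e/n|\le 1\le |x_n|$, so that $\langle e,x_n\rangle\ge 0$ and $|x_n|\to 1$. A limit point $\nu$ of this sequence belongs to $K$ and satisfies $\langle e,\nu\rangle\ge 0$, a contradiction.

Thus $0$ is a convex combination of distinct points $\nu_1,\dots,\nu_m\in K$, and consequently $\max_k\langle x,\nu_k\rangle\ge 0$ for all $x$. Define
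\[
C_i=\Big\{x\in\mathbb{R}^N\, :\, \langle x,\nu_i\rangle\ge \langle x,\nu_k\rangle \mbox{ for } k=1,\dots,m\Big\}.
\]
These closed convex cones cover $\mathbb{R}^N$, any two of them meet inside a hyperplane, and $\nu_i\in C_i$. The first inequality in \eqref{height} holds by construction. For the second, a hyperplane supporting $\Omega$ at $\nu_i$ also supports $B_1$ there, so it must be $\{x\,:\,\langle x,\nu_i\rangle=1\}$.
\end{proof}

\subsection{Poincar\'e-Sobolev constants}
We use the following standard facts. Only the first is needed for the lower bound.
\begin{itemize}
\item[(a)] Fix $u\in W^{1,2}_0(\Omega)$ and a direction. On almost every line with that direction, $u$ agrees almost everywhere with a continuous $W^{1,2}$ function that vanishes at all points outside $\Omega$, and whose derivative is the directional derivative of $u$. This follows from the density of $C^\infty_0(\Omega)$ and Fubini's Theorem.
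\item[(b)] A continuous, non-negative, weakly superharmonic function on a ball that vanishes at an interior point is identically zero (the strong minimum principle, \cite[Theorem 8.19]{GT}).
\item[(c)] A positive continuous minimizer $u$ in \eqref{Lambda} with $\fint_\Omega u^q\,dx=1$ is a weak solution of the Euler-Lagrange equation $-\Delta u=\Lambda_q(\Omega)\,u^{q-1}$ in $\Omega$.
\item[(d)] For $\Omega=B_1$ there is a minimizer of the form $f(|x|)$, where $f\in C^1([0,1])$ is non-increasing, positive on $[0,1)$ and $f(1)=0$. For $q=1$ one takes $f(t)=1-t^2$. For $q>1$ this follows from Schwarz symmetrization, elliptic regularity and (b); see also \cite{Kaw}.
\end{itemize}

The next lemma puts the definition of $\pi_{2,q}$ in a form that can be added over intervals.

\begin{lm}
\label{lm:1d}
Let $1\le q\le 2$ and let $I$ be a bounded interval of length $\ell>0$. If $g\in W^{1,2}(I)$ vanishes at one endpoint, then
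\[
\left(\frac{\pi_{2,q}}{2}\right)^q\int_I |g|^q\,dt\le \ell^{\,q}\int_I\left(1-\frac{q}{2}+\frac{q}{2}\,|g'|^2\right)dt.
\]
\end{lm}

\begin{proof}
Reflect $g$ evenly across the other endpoint. The new function vanishes at both ends of an interval of length $2\,\ell$, and the averages of $|g|^q$ and $|g'|^2$ are unchanged. After rescaling this interval to $(0,1)$, the definition of $\pi_{2,q}$ gives
\[
(\pi_{2,q})^q\fint_I|g|^q\,dt\le (2\,\ell)^q\left(\fint_I |g'|^2\,dt\right)^\frac{q}{2}.
\]
Now use the concavity inequality $s^{q/2}\le 1-q/2+(q/2)\,s$, valid for $s\ge 0$.
\end{proof}

\subsection{The Minkowski functional}
For an open bounded convex set $\Omega$ containing the origin, let $j_\Omega(x)=\inf\{r>0\, :\, x\in r\,\Omega\}$. Thus $\{j_\Omega<t\}=t\,\Omega$ for $t>0$, and $j_\Omega=1$ on $\partial\Omega$.

\begin{lm}
\label{lm:gauge}
If $B_1\subset\Omega$, then $j_\Omega(x)\le|x|$, the function $j_\Omega$ is $1-$Lipschitz, and
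\[
\fint_\Omega F(j_\Omega(x))\,dx=\fint_{B_1}F(|x|)\,dx,\qquad\mbox{ for every } F\in C([0,1]).
\]
\end{lm}

\begin{proof}
The first claim follows from $B_1\subset\Omega$. By convexity $r\,\Omega+s\,\Omega=(r+s)\,\Omega$ for $r,s>0$, so $j_\Omega$ is subadditive and $j_\Omega(x)-j_\Omega(x')\le j_\Omega(x-x')\le|x-x'|$. Finally, $|\{j_\Omega<t\}|/|\Omega|=t^N$ for $0<t\le 1$. Hence $j_\Omega$ on $\Omega$ and $|x|$ on $B_1$ have the same distribution with respect to normalized Lebesgue measure.
\end{proof}

\section{Lower bound}
\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{teo:lower}]
We prove the non-strict inequality, then exclude equality, and finally test on long boxes.
\vskip.2cm\noindent
{\bf 1. The inequality.} Let $1\le q\le 2$ and assume \eqref{norm}. Let $u$ be a minimizer in \eqref{Lambda} with $\fint_\Omega|\nabla u|^2\,dx=1$. Fix one of the cones $C_i$ of Lemma \ref{lm:cones}, and take orthonormal coordinates $x=(y,t)\in\mathbb{R}^{N-1}\times\mathbb{R}$ in which $\nu_i=(0,1)$. By convexity and \eqref{height}, the slice
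\[
I_y=\{t\in\mathbb{R}\, :\, (y,t)\in\Omega\cap C_i\}
\]
is a possibly empty interval contained in $[0,1)$. Call its length $\ell(y)$.

Since $\nu_i\in C_i$, a point of $C_i$ that moves in the direction $\nu_i$ never leaves $C_i$. {\it The upper endpoint of a non-empty slice therefore lies on $\partial\Omega$.} By (a) and Lemma \ref{lm:1d}, for almost every $y$ we get
\begin{equation}
\label{slice}
\begin{split}
\left(\frac{\pi_{2,q}}{2}\right)^q\int_{I_y}|u|^q\,dt&\le \ell(y)^q\int_{I_y}\left(1-\frac q2+\frac q2\,|\partial_t u|^2\right)dt\\
&\le \int_{I_y}\left(1-\frac q2+\frac q2\,|\nabla u|^2\right)dt.
\end{split}
\end{equation}
We integrate in $y$, add over the cones and divide by $|\Omega|$. The result is
\[
\left(\frac{\pi_{2,q}}{2}\right)^q\fint_\Omega|u|^q\,dx\le 1-\frac q2+\frac q2\,\fint_\Omega|\nabla u|^2\,dx=1.
\]
As $\Lambda_q(\Omega)=(\fint_\Omega|u|^q\,dx)^{-2/q}$, this says that $\Lambda_q(\Omega)\ge(\pi_{2,q}/2)^2$.
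\vskip.2cm\noindent
{\bf 2. Strictness.} Suppose that $\Lambda_q(\Omega)=(\pi_{2,q}/2)^2$, and choose a cone $C_i$ with $\int_{C_i}|u|^q\,dx>0$. Both inequalities in \eqref{slice} must be equalities for almost every $y$. Equality in the second one forces
\begin{equation}
\label{flat}
\nabla_y u=0,\qquad\mbox{ a.\,e. in } C_i.
\end{equation}
It also forces $\ell(y)=1$ for almost every $y$ such that $\int_{I_y}|u|^q\,dt>0$. These $y$ form a set of positive measure in $\mathbb{R}^{N-1}$, so $\ell(y_0)=1$ for some $y_0\ne0$. Then $(0,1)\subset I_{y_0}$, and the closed cone $C_i$ contains the non-zero vector $z=(y_0,0)$.

For each $x\in C_i$, the half-line $\{x+s\,z\, :\, s\ge0\}$ stays in $C_i$ and eventually leaves the bounded set $\Omega$. Thus (a) and \eqref{flat} give
\[
u(x)=-\int_0^{+\infty}\langle\nabla u(x+s\,z),z\rangle\,ds=0,\qquad\mbox{ for a.\,e. }x\in C_i.
\]
This contradicts the choice of $C_i$ and proves \eqref{lower}.
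\vskip.2cm\noindent
{\bf 3. Sharpness and the case $2<q<2^*$.} Now let $1\le q<2^*$. Set $Q=(0,1)^{N-1}$ and $\Omega_L=(L\,Q)\times(0,1)$, so that $R_{\Omega_L}=1/2$ for $L\ge1$. Given non-zero $\eta\in C^\infty_0(Q)$ and $g\in C^\infty_0((0,1))$, we test \eqref{Lambda} with $\eta(y/L)\,g(t)$ and find
\[
\Lambda_q(\Omega_L)\le\frac{\|\eta\|_{L^2}^2\,\|g'\|_{L^2}^2+L^{-2}\,\|\nabla\eta\|_{L^2}^2\,\|g\|_{L^2}^2}{\|\eta\|_{L^q}^2\,\|g\|_{L^q}^2}.
\]
Let $L\to+\infty$ and take the infimum over $g$. Then let $\eta$ converge in $L^2$ and in $L^q$ to the characteristic function of a cube contained in $Q$, of measure $\delta\in(0,1]$. We obtain
\[
\limsup_{L\to+\infty}R_{\Omega_L}^2\,\Lambda_q(\Omega_L)\le\left(\frac{\pi_{2,q}}{2}\right)^2\delta^{1-\frac2q}.
\]
For $q\le 2$, the choice $\delta=1$ shows that the constant in \eqref{lower} is optimal. For $q>2$, letting $\delta\to0$ shows that the infimum in the statement is zero.
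\end{proof}

\begin{oss}[Non-convex sets]
For $1\le q\le 2$, the same proof gives
\[
\lambda_{2,q}(\Omega)\,|\Omega|^\frac{2-q}{q}>\left(\frac{\pi_{2,q}}{2\,R_H}\right)^2
\]
for {\it every} open bounded set $\Omega$, where $H$ is the convex hull of $\Omega$. Indeed, normalize $H$ as in \eqref{norm} and take the cones that Lemma \ref{lm:cones} provides for $H$. Each slice $I_y\subset[0,1)$ of $\Omega\cap C_i$ has at most countably many components, and the upper endpoint of each lies on $\partial\Omega$. Steps 1 and 2 then apply, with \eqref{slice} written for each component.
\end{oss}

\section{Upper bound}
\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{teo:upper}]
We assume \eqref{norm}, so that \eqref{upper} reads $\Lambda_q(\Omega)\le\Lambda_q(B_1)$.
\vskip.2cm\noindent
{\bf 1. The inequality for convex sets.} Let $U(x)=f(|x|)$ be the minimizer in (d), normalized by $\fint_{B_1}U^q\,dx=1$. The function $v=f\circ j_\Omega$ is Lipschitz on $\overline\Omega$, positive in $\Omega$ and zero on $\partial\Omega$. In particular $v\in W^{1,2}_0(\Omega)$. Lemma \ref{lm:gauge} gives $\fint_\Omega v^q\,dx=1$ and
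\begin{equation}
\label{chain}
\Lambda_q(\Omega)\le\fint_\Omega|\nabla v|^2\,dx\le\fint_\Omega |f'(j_\Omega(x))|^2\,dx=\fint_{B_1}|f'(|x|)|^2\,dx=\Lambda_q(B_1).
\end{equation}
\vskip.2cm\noindent
{\bf 2. Equality cases.} Balls clearly give equality. Conversely, suppose that $\Omega$ is convex and $\Lambda_q(\Omega)=\Lambda_q(B_1)$. Then $v$ is a minimizer for $\Omega$, by \eqref{chain}. Hence, by (c), the functions $v$ and $U$ solve the same equation in $B_1$. Moreover $v\ge U$ there, because $j_\Omega(x)\le|x|$ and $f$ is non-increasing. Therefore
\[
-\Delta(v-U)=\Lambda_q(B_1)\,\big(v^{q-1}-U^{q-1}\big)\ge0,\qquad\mbox{ weakly in }B_1.
\]
Since $v(0)=f(0)=U(0)$, the minimum principle (b) yields $v=U$ in $B_1$, and by continuity $v=0$ on $\partial B_1$. As $v$ is positive in $\Omega$, the set $\Omega$ does not meet $\partial B_1$. It is connected and contains $B_1$, so $\Omega=B_1$.
\vskip.2cm\noindent
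{\bf 3. General open sets, for $2\le q<2^*$.} The inclusion $B_1\subset\Omega$ gives $\lambda_{2,q}(\Omega)\le\lambda_{2,q}(B_1)$. Since $2-q\le 0$, it also gives $|\Omega|^{(2-q)/q}\le\omega_N^{(2-q)/q}$. The product of these two inequalities is \eqref{upper}.
\end{proof}

\end{document}
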